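# Embedded eigenvalues from a positive average of dilates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuenin showed that a value $\lambda$ of a smooth symbol $T$ becomes an eigenvalue of $T(D)+V_n$ for suitable potentials with $|V_n(x)|\lesssim (n+|x'|^2+|x_d|)^{-1}$. We give a half-page proof. The eigenfunction is a plane wave times an integral of dilates of one nonnegative band-limited function, and the estimate reduces to two elementary integrals. The symbol need only be smooth near one point. For complex symbols, the original proof uses an unstated condition on the gradient, and we show that the theorem is false without it. We also obtain real potentials for a large class of even symbols, including nonlocal ones.

## 1. Introduction

Let $T(D)$ be the Fourier multiplier with symbol $T$ and domain $\{u\in L^2(\mathbb R^d):T\hat u\in L^2\}$. We use the unitary Fourier transform and write $x=(x',x_d)$ and $M_\lambda=T^{-1}(\lambda)$. Constants never depend on $n$, $t$ or $x$. Numbered references to Cuenin's paper [2] are to its arXiv version.

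**Theorem 1.** *Let $T:\mathbb R^d\to\mathbb C$ be measurable and smooth near a point $\eta$, and let $\lambda=T(\eta)$. Assume that*

$$\nabla T(\eta)\text{ is a complex multiple of a real vector,}\tag{H}$$

*which is automatic if $T$ is real. Rotate coordinates so that $\nabla T(\eta)\in\mathbb C e_d$. Then there are real-analytic potentials $V_n:\mathbb R^d\to\mathbb C$, $n\ge1$, such that $\lambda$ is an eigenvalue of $T(D)+V_n$ in $L^2(\mathbb R^d)$ and*

$$|V_n(x)|\le \frac{C}{n+|x'|^2+|x_d|}.\tag{1}$$

*In particular, $\|V_n\|_q\to0$ for every $q>(d+1)/2$.*

This is the main theorem of [2], Theorem 1.1 there, without its assumptions of global smoothness, polynomial growth and regularity of the value $\lambda$.

Condition (H) is not in the statement of [2, Theorem 1.1]. It is used at the start of the proof, where a point $\eta\in M_\lambda$ is chosen and $\nabla T(\eta)$ is rotated onto the $e_d$-axis. So Theorem 1 covers every case to which that proof applies. Without (H) the statement is false, for example for $T(\xi)=|\xi|^2+i\xi_1$, $\lambda=1$ and $d\ge2$. In fact, for smooth symbols that stay away from $\lambda$ at infinity, the conclusion holds *if and only if* (H) holds at some point of $M_\lambda$ (Section 4).

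### Previous work

For $-\Delta$, the first embedded eigenvalue is due to von Neumann and Wigner [7]. Ionescu and Jerison [4] found potentials with the anisotropic decay in (1). Frank and Simon [3] simplified their construction and obtained (1) with the parameter $n$, by an explicit computation for the Laplacian. The exponent $(d+1)/2$ is sharp in that case, by Koch and Tataru [5].

For general $T$, the only proof I know is Cuenin's. It starts from the amplitude $(1+|x'|^4+x_d^2)^{-N/2}$ and places it in an anisotropic symbol class. It shows, using regularized oscillatory integrals, that semiclassical multipliers preserve such classes [2, Proposition 2.2]. It then gains one power of decay through a Newton polyhedron decomposition [2, Proposition 2.4].

Section 3 of [2] explains informally that this eigenfunction resembles a superposition of Knapp examples, cut out by a spatial partition of unity. That picture is the starting point of the present paper. Bögli and Cuenin [1] later used a single Knapp packet, for symbols smooth near one point, to produce nonreal eigenvalues $\lambda+i\varepsilon$. Their construction does not produce $\lambda$ itself. The estimate for a single packet, (3) below, is standard, and a version appears in [1, Section 4].

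### What is new

We define the amplitude as a superposition of nested packets that are both *nonnegative* and *band-limited*. Nonnegativity gives the lower bound for the amplitude at once. Band-limiting makes the action of $T(D)$ an exact rescaling identity that involves $T$ only near $\eta$. The parameter $n$ is simply the lower limit of integration.

The proof therefore needs no symbol classes, oscillatory integrals, Newton polyhedra, partitions of unity or derivative estimates for the amplitude. It uses Taylor's formula and the basic properties of the Fourier transform on $L^2$ and on Schwartz space.

Section 2 is the complete proof of Theorem 1. The remaining sections are complements:

- Section 3 deduces [2, Theorem 1.2] from the same argument.
- Section 4 proves the necessity of (H).
- Section 5 gives short proofs of the results on real potentials, [2, Theorems 1.3 and 1.4], and a version of [2, Theorem 1.5] with Hermitian potentials.

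## 2. The proof

Fix positive integers $m_1,\dots,m_d$. For Theorem 1 they are $(2,\dots,2,1)$. For $t\ge1$ put

$$\rho(x)=\sum_j|x_j|^{m_j},\qquad \delta_tx=(t^{-1/m_1}x_1,\dots,t^{-1/m_d}x_d),$$

so that $\rho(\delta_tx)=\rho(x)/t$.

Let $B$ be a closed ball centred at $0$. Call a function $a$ on $B$ *admissible* if it is a finite sum of terms $\xi^\alpha b_\alpha(\xi)$ with $b_\alpha\in C^\infty(B)$ and $\sum_j\alpha_j/m_j\ge1$.

Choose a Schwartz function $\phi\ge0$ such that $\operatorname{supp}\hat\phi\subset B$ and $\phi\ge1$ on $\{\rho\le1\}$. For example, take $\phi(x)=|f(\varepsilon x)|^2$, where $\hat f\in C_c^\infty$, $f(0)=2$ and $\varepsilon$ is small. Define

$$\boxed{\ \psi_n(x)=\int_n^\infty\phi(\delta_tx)\,\frac{dt}{t^{d+1}}\ }$$

The integral converges uniformly. It also converges in $L^2$, because $\|\phi\circ\delta_t\|_2\le t^{d/2}\|\phi\|_2$. Since $\delta_tB\subset B$, the function $\psi_n$ has Fourier support in $B$.

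**Lemma 2.** *We have $\psi_n>0$, and for every admissible $a$,*

$$|a(D)\psi_n|\le \frac{C_a}{n+\rho}\,\psi_n .$$

*Proof.* If $t\ge n+\rho(x)$, then $\phi(\delta_tx)\ge1$. Since $\phi\ge0$, it follows that

$$\psi_n(x)\ge\int_{n+\rho(x)}^\infty\frac{dt}{t^{d+1}}=\frac{(n+\rho(x))^{-d}}{d}.\tag{2}$$

Next, every derivative of

$$a_t(\xi):=t\,a(\delta_t\xi)=\sum_\alpha t^{\,1-\sum_j\alpha_j/m_j}\,\xi^\alpha b_\alpha(\delta_t\xi)$$

is bounded on $B$, uniformly in $t\ge1$. So the functions $a_t\hat\phi$ form a bounded set in Schwartz space, and so do their inverse Fourier transforms $g_t$. By scaling,

$$a(D)(\phi\circ\delta_t)=t^{-1}g_t\circ\delta_t,\qquad\text{where } |g_t|\le C(1+\rho)^{-d-2}.\tag{3}$$

The operator $a(D)$ is bounded on the $L^2$ functions with Fourier support in $B$, so it passes under the integral defining $\psi_n$. Hence

$$|a(D)\psi_n(x)|\le C\int_n^\infty\frac{dt}{(t+\rho(x))^{d+2}}=\frac{C\,(n+\rho(x))^{-d-1}}{d+1}.$$

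Comparing with (2) proves the lemma. ∎

*Proof of Theorem 1.* By Taylor's formula, on a small ball $B$,

$$a(\xi):=T(\eta+\xi)-\lambda=\partial_dT(\eta)\,\xi_d+\sum_{|\alpha|=2}\xi^\alpha b_\alpha(\xi)$$

with smooth $b_\alpha$. Thus $a$ is admissible for $m=(2,\dots,2,1)$. Set

$$u_n=e^{i\eta\cdot x}\psi_n,\qquad V_n=-\frac{a(D)\psi_n}{\psi_n}.\tag{4}$$

The function $u_n$ is nonzero and lies in the domain of $T(D)$, since $T$ is bounded on $\eta+B$. It satisfies

$$(T(D)-\lambda)u_n=e^{i\eta\cdot x}a(D)\psi_n=-V_nu_n.$$

Lemma 2 gives (1). Both $\psi_n$ and $a(D)\psi_n$ have compact Fourier support, so they are real-analytic, and so is $V_n$.

Finally, put $Q=\sum_j1/m_j$. The set $\{\rho\le s\}$ has measure $cs^Q$, so

$$\|(n+\rho)^{-1}\|_q=C_q\,n^{Q/q-1}\to0\qquad\text{for }q>Q.\tag{5}$$

Here $Q=(d+1)/2$. ∎

## 3. Other exponents

Whenever $T(\eta+\cdot)-\lambda$ is admissible, formula (4) gives real-analytic potentials with eigenvalue $\lambda$ and $|V_n|\le C/(n+\rho)$. By (5), their $L^q$ norms tend to zero for $q>Q$.

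**Corollary 3.** *Let $T$ be measurable and smooth near $\eta$, and let $\lambda=T(\eta)$. After a rotation, this conclusion holds in each of the following cases.*

*(a) $T$ is real, $\nabla T(\eta)\ne0$, and $M_\lambda$ has $k<d-1$ nonzero principal curvatures at $\eta$. Here*

$$\rho(x)=\sum_{j\le k}|x_j|^2+\sum_{k<j<d}|x_j|^3+|x_d|,\qquad Q=\frac{k+2}{2}+\frac{d-1-k}{3}.$$

*(b) Condition (H) fails at $\eta$. Here*

$$\rho(x)=\sum_{j\le d-2}|x_j|^2+|x_{d-1}|+|x_d|,\qquad Q=\frac{d+2}{2}.$$

*(c) $\nabla T(\eta)=0$. Here $\rho(x)=|x|^2$ and $Q=d/2$.*

Part (a) is [2, Theorem 1.2]. Part (c), with $n$ replaced by $n^2$, gives the bound in [2, Remark 1.6].

*Proof.* (a) Rotate so that $\nabla T(\eta)=ce_d$. The matrix $(\partial_i\partial_jT(\eta))_{i,j<d}$ is a nonzero multiple of the second fundamental form of $M_\lambda$ at $\eta$. Diagonalize it by a rotation of the first $d-1$ coordinates, with the nonzero entries first. Taylor's formula gives

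$$T(\eta+\xi)-\lambda=\xi_d\,b(\xi)+\sum_{j\le k}c_j\xi_j^2+\sum_{|\alpha|=3}\xi^\alpha b_\alpha(\xi),$$

with $b$ affine. Every term is admissible.

(b) Rotate so that $\operatorname{Re}\nabla T(\eta)$ and $\operatorname{Im}\nabla T(\eta)$ lie in the span of $e_{d-1}$ and $e_d$. The linear Taylor term is then admissible. The second-order remainder is admissible because all $m_j\le2$.

(c) Only the second-order remainder is present. ∎

## 4. Condition (H) is necessary

**Proposition 4.** *Let $T$ be smooth, with $\liminf_{|\xi|\to\infty}|T(\xi)-\lambda|>0$. Suppose that (H) fails at every point of $M_\lambda$. If measurable potentials $V_n$ satisfy (1) in some fixed orthonormal coordinates, then $\lambda$ is not an eigenvalue of $T(D)+V_n$ for large $n$.*

This applies to $T(\xi)=|\xi|^2+i\xi_1$ and $\lambda=1$ in every dimension $d\ge2$. Indeed, on $M_1=\{|\xi|=1,\ \xi_1=0\}$ the gradients $2\xi$ and $e_1$ of the real and imaginary parts are independent. The value $1$ is attained and regular, so this is a counterexample to the literal wording of [2, Theorem 1.1].

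*Proof.* We use an argument of Birman–Schwinger type. Put $P=T-\lambda$ and $W_n=(n+|x'|^2+|x_d|)^{-1}$. We claim that

$$\int W_n|f|^2\,dx\le Cn^{-1/10}\int|P|\,|\hat f|^2\,d\xi\qquad(f\in L^2).\tag{6}$$

At each $\eta\in M_\lambda$, the differential of $P:\mathbb R^d\to\mathbb R^2$ has rank two. So there are indices $i<j$ such that $\xi\mapsto(P(\xi),\xi'')$ is a diffeomorphism near $\eta$, where $\xi''$ denotes the coordinates other than $\xi_i,\xi_j$. The function $|z|^{-5/3}$ is locally integrable in the plane. Hence $\eta$ has an open neighbourhood $U$ with

$$\sup_{\xi''}\iint \mathbf 1_U\,|P|^{-5/3}\,d\xi_i\,d\xi_j<\infty.$$

The set $M_\lambda$ is compact and has measure zero. Cover it by finitely many such neighbourhoods. Outside their union, $|P|\ge c>0$.

Split $\hat f$ into finitely many pieces with disjoint supports, each carried by one neighbourhood or by the complement of their union. It suffices to prove (6) for each piece. For the last piece, use $W_n\le1/n$ and Plancherel's theorem.

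Now suppose that $\hat f$ vanishes outside $U$. We have

$$W_n(x)\le\omega_n(x_i,x_j):=2(n+x_i^2+|x_j|)^{-1},$$

and $\|\omega_n\|_{L^{5/3}(\mathbb R^2)}=Cn^{-1/10}$ by (5). Let $g(x_i,x_j)$ be the Fourier transform of $f$ in the other variables, at a fixed $\xi''$. The Hölder and Hausdorff–Young inequalities on $\mathbb R^2$ give

$$\int\omega_n|g|^2\le\|\omega_n\|_{5/3}\|g\|_5^2\le\|\omega_n\|_{5/3}\|\hat g\|_{5/4}^2\le\|\omega_n\|_{5/3}\,\|\mathbf 1_U/P\|_{5/3}\int|P|\,|\hat g|^2 .$$

Integrating in $\xi''$ and using Plancherel's theorem proves (6).

Suppose that $P(D)u=-V_nu$ with $u$ in the domain of $T(D)$. Then $I:=\int|P||\hat u|^2$ is finite. Define $v$ by $\hat v=(P/|P|)\hat u$. The Cauchy–Schwarz inequality and (6), applied to $u$ and $v$, give

$$I=-\int V_nu\bar v\le C\int W_n|u||v|\le Cn^{-1/10}I.$$

For large $n$ this forces $I=0$, so $u=0$. ∎

## 5. Self-adjoint examples

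### 5.1. Real potentials

As in [2, 3, 4], we look for a real eigenfunction close to $\psi_n\sin(\eta\cdot x)$. The difficulty is that its image under $T(D)-\lambda$ must vanish where the sine does. Adding one higher harmonic achieves this exactly, even when $T(D)$ is nonlocal.

**Theorem 5.** *Let $T$ be real, even and measurable, and let $\lambda=T(\eta)$. Suppose that, for some odd integer $\ell\ge3$, the symbol $T$ is smooth near $\eta$ and $\ell\eta$, and $T(\ell\eta)\ne\lambda$. Then the potentials in Theorem 1 and Corollary 3 can be chosen real.*

*Proof.* For $j\in\{1,\ell\}$ put

$$p_j(\xi)=\frac{T(j\eta+\xi)+T(j\eta-\xi)}2-\lambda,\qquad s_j(\xi)=\frac{T(j\eta+\xi)-T(j\eta-\xi)}{2i}.$$

Take $B$ so small that these functions are smooth on $B$ and $p_\ell-p_1$ has no zero there. Admissibility is preserved by sums, by the reflection $\xi\mapsto-\xi$ and by multiplication by smooth functions. Thus $p_1$, $s_1$ and $b:=s_1/(p_\ell-p_1)$ are admissible.

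The operators $P_j=p_j(D)$, $S_j=s_j(D)$ and $b(D)$ preserve real functions, since each of their symbols $h$ satisfies $h(-\xi)=\overline{h(\xi)}$.

Write $L=T(D)-\lambda$ and $\theta=\eta\cdot x$. If $f$ has Fourier support in $B$, then $L(e^{\pm ij\theta}f)=e^{\pm ij\theta}(P_j\pm iS_j)f$, because $T$ is even. Therefore

$$L(f\sin j\theta)=\sin j\theta\;P_jf+\cos j\theta\;S_jf,\qquad L(f\cos j\theta)=\cos j\theta\;P_jf-\sin j\theta\;S_jf.$$

Let $\psi=\psi_n$ and $w=b(D)\psi$, so that $S_1\psi+P_1w=P_\ell w$. Define

$$u=\psi\sin\theta+w\,(\cos\theta-\cos\ell\theta).$$

Then $u$ lies in the domain of $T(D)$, and

$$Lu=\sin\theta\,(P_1\psi-S_1w)+(\cos\theta-\cos\ell\theta)\,P_\ell w+\sin\ell\theta\;S_\ell w .$$

Since $\ell$ is odd, $F=(\cos\theta-\cos\ell\theta)/\sin\theta$ and $G=\sin\ell\theta/\sin\theta$ are real trigonometric polynomials in $\theta$. So $\sin\theta$ divides both $u$ and $Lu$, and we set

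$$V_n=-\frac{P_1\psi-S_1w+F\,P_\ell w+G\,S_\ell w}{\psi+Fw}.$$

By Lemma 2, each of $w$, $P_1\psi$, $S_1w$, $P_\ell w$ and $S_\ell w$ is bounded in modulus by $C\psi/(n+\rho)$. For $n\ge n_0$ the denominator is therefore at least $\psi/2$. For such $n$, the potential $V_n$ is real-valued and real-analytic, $|V_n|\le C/(n+\rho)$, and $Lu=-V_nu$. The hypotheses force $\eta\ne0$, so $u=(\psi+Fw)\sin\theta$ is not identically zero. For $n<n_0$, take $V_n=V_{n_0}$. ∎

With $\ell=3$, Theorem 5 applies to $\sqrt{1-\Delta}-1$ at every $\lambda>0$. This is [2, Theorem 1.4]. It applies in the same way to $(-\Delta)^s$ for every $s>0$.

It also applies to every real even polynomial $T$ at every attained regular value $\lambda$. The origin is a critical point, so $T(0)\ne\lambda$. Hence the polynomial $t\mapsto T(t\eta)-\lambda$ has only finitely many zeros, and a suitable $\ell$ exists. This removes the condition on Taylor coefficients from [2, Proposition 4.2].

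### 5.2. The Dirac operator

Let $\mathcal D=\alpha\cdot D+\beta$, where $\alpha_1,\dots,\alpha_d,\beta$ are anticommuting Hermitian matrices whose squares are the identity.

**Corollary 6.** *For real $\lambda$ with $|\lambda|>1$, there are smooth Hermitian potentials $V_n$ satisfying (1) such that $\lambda$ is an eigenvalue of $\mathcal D+V_n$.*

*Proof.* Theorem 5 gives real $W_n$ satisfying (1) and nonzero band-limited $u_n\in L^2$ with $(-\Delta+1-\lambda^2)u_n=-W_nu_n$. Choose $v\ne0$ with $\beta v=v$, and put

$$\Pi=\tfrac12(1+\beta),\qquad U_n=(\mathcal D+\lambda)(u_nv)\in H^1.$$

Since $\Pi\alpha_jv=0$, we have $\Pi U_n=(1+\lambda)u_nv\ne0$. Since $\mathcal D^2=1-\Delta$, we have $(\mathcal D-\lambda)U_n=-W_nu_nv$. So we can take $V_n=(1+\lambda)^{-1}W_n\Pi$. ∎

Theorem 1.5 of [2] states this with anti-Hermitian potentials, and we do not claim that variant. For $d\ge2$, the potential in its proof has norm $Nn^{-1/2}$ at $|x'|^2=n$, $x_d=0$, where $N$ is the fixed exponent used there. It therefore does not satisfy (1).

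### 5.3. Radial potentials

The last result is [2, Theorem 1.3]. It does not need Lemma 2. We follow the Wigner–von Neumann ansatz as used in [3], but make the amplitude locally constant near the zeros of the free wave. This handles operators of every order at once.

**Theorem 7.** *Let $T$ be a real radial polynomial, and let $\lambda=T(\eta)$ with $\eta\ne0$, as is automatic for an attained regular value. Then there are smooth real radial potentials with $|V_n(x)|\le C/(n+|x|)$ such that $\lambda$ is an eigenvalue of $T(D)+V_n$. In particular, $\|V_n\|_q\to0$ for $q>d$.*

*Proof.* The function $J(x)=\int_{S^{d-1}}e^{i|\eta|x\cdot\omega}\,d\omega$ is smooth, real and radial, and $(T(D)-\lambda)J=0$. Put $\tau(x)=|\eta||x|-\pi(d-1)/4$. We use the classical estimates [6, Chapter VIII]

$$|\partial^\gamma J(x)|\le C_\gamma(1+|x|)^{-\frac{d-1}2},\qquad J(x)=c|x|^{-\frac{d-1}2}\big(\cos\tau(x)+O(|x|^{-1})\big),$$

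where $c>0$ and the second holds as $|x|\to\infty$. For a large integer $j_0$, they show that $J\ne0$ and $|\partial^\gamma J|\le C_\gamma|J|$ on the closed set

$$E=\{x:\ |\tau(x)-j\pi|\le1\text{ for some integer }j\ge j_0\}.$$

Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put

$$g=\sum_{j\ge j_0}\chi(\tau-j\pi),\qquad w_n=\frac1{n+g},\qquad u_n=Jw_n.$$

The function $g$ is smooth and radial, and $n+g$ is comparable to $n+|x|$. Its derivatives of positive order are bounded and supported in $E$. Hence $|\partial^\alpha w_n|\le C_\alpha w_n^2\mathbf 1_E$ for $\alpha\ne0$. In particular, $u_n$ and all its derivatives lie in $L^2$.

By the Leibniz rule, $f_n=(T(D)-\lambda)u_n$ is a fixed linear combination of products $\partial^\gamma J\,\partial^\alpha w_n$ with $\alpha\ne0$. Thus $|f_n|\le Cw_n|u_n|\mathbf 1_E$. Also $f_n$ is real and radial, because $T(D)$ is a real polynomial in $\Delta$.

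Define $V_n=-f_n/u_n$ on $\{J\ne0\}$ and $V_n=0$ on $\mathbb R^d\setminus E$. These two open sets cover $\mathbb R^d$, and the definitions agree on their intersection. So $V_n$ is smooth, real and radial, with $|V_n|\le Cw_n$ and $f_n=-V_nu_n$. The $L^q$ statement is (5) with all $m_j=1$. ∎
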